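\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pp}{\bar p}

\begin{document}

\title{Exact large deviation function for $k$-nary coalescence with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{$k$-nary coalescence with diffusion}
\institute{}
\maketitle

\begin{abstract}
We consider random walkers that react as $kA\to\ell A$ on a $d$-dimensional lattice, and ask for the probability that a given fraction of them survives. For $\ell=0,1$, all $k\ge2$ and all $d\ge 2/(k-1)$, we find its large deviation function rigorously, in the thermodynamic limit followed by the limit of low initial density. It equals the function known for the well-mixed model, evaluated at a renormalized reaction rate, and the conditioned particle number follows the well-mixed instanton. For every $\ell\ge2$ we prove that this equality fails: anomalously fast decay is achieved more cheaply by clumping in space.
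\end{abstract}

\section{Introduction}

Aerosol particles, colloids and excitons have to find each other by diffusion before they can merge or annihilate. A minimal model of this interplay between transport and reaction is a gas of random walkers in which $k$ particles on one site turn into $\ell<k$ particles.

The typical behavior of this model is well understood. Its upper critical dimension is $d_c=2/(k-1)$. Above $d_c$ the density obeys a rate equation with a renormalized rate, and at $d_c$ this rate decays logarithmically in time~\cite{peliti,lee}. Rigorous results of this kind for binary reactions include Refs.~\cite{bg,bk,hr}. The only case below $d_c$ is $k=2$, $d=1$, for which there are exact solutions~\cite{spouge,schutz,ptz}.

Explicit results on rare events mostly concern well-mixed systems. Rajesh, Subashri and Zaboronski~\cite{rsz} used a path integral to calculate the large deviation function (LDF) of the particle number, and the optimal trajectory or instanton, for the well-mixed reaction $kA\to\ell A$. They left the spatial problem open. Related results concern pure death processes~\cite{dps,sf}, mass-dependent kernels~\cite{rszprl,grsz} and pathwise bounds under mean-field scaling~\cite{sun,shisun}.

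For spatial models, Elgart and Kamenev~\cite{ek} wrote down the semiclassical equations with diffusion. Large deviation principles with variational rate functions are known when reactions are slowed down with the size of the system~\cite{jlv,aklp}. Two difficulties remain at fixed microscopic rates. First, particles that have met are likely to meet again, so the action with the bare rate is incorrect. Second, a spatially uniform solution of the Euler--Lagrange equations need not be the global minimum. To our knowledge, the LDF has not been determined at fixed rates for any $d\ge d_c$.

Here we determine it for coalescence ($\ell=1$) and annihilation ($\ell=0$), for every $k$ and every $d\ge d_c$, at low density. This includes $A+A\to A$ in two dimensions. The volume is sent to infinity first, so that the system is much larger than the diffusion length and is free to become inhomogeneous. We show that the formula of Ref.~\cite{rsz}, with a renormalized rate, is the LDF of the spatial model if and only if $\ell\le1$.

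The proof starts from a decomposition into interacting history trees, an idea used for mean-field coagulation in Refs.~\cite{jacquot,aklp}. Estimating the interaction at fixed rates resembles finding the ground state energy of a dilute Bose gas~\cite{dyson,ly}. We use Suen's correlation inequality~\cite{suen,janson} for one bound and a trial measure for the other.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:exact} expresses the probability as a sum over forests. In Sec.~\ref{sec:results} we state the main theorem and bound the weight of a forest from both sides. Section~\ref{sec:compare} completes the proof. Section~\ref{sec:asymp} treats limiting regimes and the case $\ell\ge2$, and Sec.~\ref{sec:summary} lists what remains open.

\section{Model}\label{sec:model}

Particles move on the torus $(\mathbb Z/L\mathbb Z)^d$, which has $V=L^d$ sites, and jump to each neighboring site at rate $D$. They undergo the reaction
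\begin{equation}
kA\xrightarrow{\lambda}\ell A,\qquad k\ge2,\quad 0\le \ell<k .
\end{equation}
That is, a site holding $j$ particles loses $m=k-\ell$ of them at rate $\lambda\binom jk$. The rates $D,\lambda\in(0,\infty)$ are fixed, and $d\ge d_c$ throughout. Initially, $M=\lfloor\rho V\rfloor$ particles are placed independently and uniformly. We write $N(s)$ for the number of particles at time $s$, and $P(M,N,t)$ for the probability that $N(t)=N$. This event involves $C=(M-N)/m$ reactions.

We use the following construction. Label the particles and give each an independent walk, defined for all times. A \emph{tuple} is a set of $k$ particles, and it is \emph{together} when its members occupy one site. Each tuple receives \emph{marks} at rate $\lambda$ while it is together. A mark on a tuple of living particles is a reaction, and removes the $m$ members with the highest labels. The \emph{exposure} of a tuple is $\lambda$ times the time it spends together. Given the walks, the probability of no mark is $e^{-\text{exposure}}$.

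Let $p_u(x)$ be the transition probability of one walk on $\mathbb Z^d$. Define
\begin{equation}\label{eq:tau}
G(t)=\int_0^t\sum_x p_u(x)^k\,du,\qquad
\lambda_R=\frac{\lambda}{1+\lambda G(t)},\qquad
\tau=\lambda_R\,\rho^{k-1}t .
\end{equation}
By the local limit theorem, $G(\infty)<\infty$ for $d>d_c$. In the two critical cases, as $t\to\infty$,
\begin{equation}\label{eq:crit}
\lambda_R\sim\frac{8\pi D}{\ln t}\quad(k=2,\ d=2),\qquad
\lambda_R\sim\frac{4\sqrt3\,\pi D}{\ln t}\quad(k=3,\ d=1).
\end{equation}
Since $G$ is concave, $\tau$ increases strictly with $t$. We fix $\tau>0$ and $\phi\in(0,1)$, and let Eq.~(\ref{eq:tau}) define $t=t(\rho)$. We first take $L\to\infty$, with $N/M\to\phi$ and $C$ an integer, and then $\rho\to0$.

\section{Exact representation}\label{sec:exact}

A \emph{history} $H$ consists of reaction times $t_1<\dots<t_C$ in $[0,t]$ and reacting tuples $T_1,\dots,T_C$. The tuple $T_i$ is chosen among the $N_i=M-(i-1)m$ particles then alive. The probability density of $H$ is
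\[
\lambda^C\,\Ex\Big[e^{-U}\prod_{i=1}^C\mathbf 1\{T_i\text{ together at }t_i\}\Big],
\]
where $U$ is the total exposure of tuples while they are alive according to $H$.

Regard the reactions as vertices, and the pieces into which they cut the world lines as edges. For $\ell\le1$, each reaction joins $k$ different components. The graph is therefore a forest with $M-(k-1)C$ trees. Root each tree at its latest point. This is a survivor at time $t$ or, for $\ell=0$, possibly a reaction.

Let $\Pb_H$ be the law under which the roots are independent and uniform, and the edges carry independent walks run backward in time from the roots. The walk is reversible, and the weight $V^{-M}$ of the initial positions equals $V^{-(k-1)C}$ times one factor $V^{-1}$ for each root. Hence
\begin{equation}\label{eq:forest}
P(M,N,t)=\sum_{T_1,\dots,T_C}\int_{t_1<\dots<t_C}(\lambda V^{1-k})^C\,Z(H)\,d^Ct,\qquad Z(H)=\Ex_H\,e^{-U}.
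\end{equation}

Consider also the well-mixed model in which every tuple reacts at rate $\lambda_RV^{1-k}$. Its probability $P_0(M,N,t)$ is given by Eq.~(\ref{eq:forest}) with $Z$ replaced by
\begin{equation}\label{eq:Z0}
Z_0(H)=\Big(\frac{\lambda_R}{\lambda}\Big)^Ce^{-W},\qquad
W=\lambda_RV^{1-k}\int_0^t\binom{N(s)}k\,ds\le\tau M .
\end{equation}
Our task is to compare $Z$ with $Z_0$.

\section{Results}\label{sec:results}

\subsection{The large deviation function and the instanton}

Let $E<\phi^k/k!$ be the unique solution of
\begin{equation}\label{eq:E}
\tau=\frac1m\int_\phi^1\frac{dx}{x^k/k!-E}.
\end{equation}
Define
\begin{equation}\label{eq:f}
f(\phi,\tau)=E\tau+\frac1m\int_\phi^1\ln\Big(1-\frac{k!E}{x^k}\Big)dx,
\end{equation}
and let $n(\sigma)$ solve
\begin{equation}\label{eq:inst}
\frac{dn}{d\sigma}=m\Big(E-\frac{n^k}{k!}\Big),\qquad n(0)=1,
\end{equation}
so that $n(\tau)=\phi$. Integration by parts gives
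\[
f=-(k-1)E\tau+\frac1m\ln(1-k!E)-\frac\phi m\ln\Big(1-\frac{k!E}{\phi^k}\Big).
\]
Thus $f$ and $n$ are the well-mixed LDF and instanton of Ref.~\cite{rsz}.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\ell\in\{0,1\}$ and $d\ge2/(k-1)$. For all $D,\lambda,\tau>0$ and $\phi\in(0,1)$,
\begin{equation}\label{eq:main}
\lim_{\rho\to0}\ \limsup_{L\to\infty}\ \Big|\frac{\ln P(M,N,t)}{M}+f(\phi,\tau)\Big|=0 .
\end{equation}
Moreover, for each $\eta>0$ there is $c>0$ such that, for small $\rho$ and then large $L$,
\begin{equation}\label{eq:path}
\Pb\Big(\sup_{s\le t}\big|N(s)/M-n(\tau s/t)\big|>\eta\ \Big|\ N(t)=N\Big)\le e^{-cM}.
\end{equation}
\end{theorem}

\subsection{Scales and the renormalized rate}

Fix a small $\epsilon>0$ with $1/\epsilon$ an integer. All estimates below hold for $\rho$ small depending on $\epsilon$, and $L$ large depending on $\rho$. Constants $K$, and those in $O(\cdot)$, are independent of $\epsilon,\rho,L$ and may change from line to line. Constants $K_\epsilon$ may depend on $\epsilon$. The symbol $o(\cdot)$ refers to $\rho\to0$ at fixed $\epsilon$.

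By Eq.~(\ref{eq:tau}), $t$ is of order $\rho^{1-k}$ for $d>d_c$, and of order $\rho^{-2/d}\ln(1/\rho)$ for $d=d_c$. In both cases $\lambda/\lambda_R\le K\ln(1/\rho)$. Set
\[
\delta_j=\rho^{-2(1-j\epsilon)/d},\qquad R=\delta_1^{1/2},\qquad r=\delta_4,
\]
and choose $\delta\in[\delta_2,2\delta_2]$ with $t/\delta$ an integer. Each of
\begin{equation}\label{eq:small}
r/\delta_3,\quad \delta_3/\delta,\quad \delta/R^2,\quad\delta/t,\quad\delta\rho^{k-1},\quad\rho R^d
\end{equation}
is bounded by a positive power of $\rho$.

Let $\gamma(u)$ be the probability that a tuple started together receives no mark up to time $u$. On $\mathbb Z^d$, decomposing at the last mark gives
\[
1-\gamma(u)=\lambda\int_0^uG'(s)\gamma(u-s)\,ds .
\]
It follows that $\gamma(u)\sim1/(1+\lambda G(u))$ as $u\to\infty$. For $d>d_c$ this is dominated convergence. For $d=d_c$, take Laplace transforms and apply Karamata's Tauberian theorem to the monotone function $\gamma$. Consequently
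\begin{equation}\label{eq:gamma}
\lambda\gamma(u)=(1+O(\epsilon))\lambda_R\quad(r\le u\le t),\qquad
\frac{\gamma(\delta/2)}{\gamma(2\delta)}=1+o(1).
\end{equation}
Also $p_u(x)\le\pp(u):=K(1+u)^{-d/2}$. Since $L\to\infty$ at fixed $t$, these estimates hold on the torus too, for $u\le2t$. From now on $p$ and $\gamma$ refer to the torus.

Put $\theta_j=t^{-1}\int_0^t(\pp(u)/\rho)^jdu$. Direct calculation gives, for each fixed $c>0$,
\begin{equation}\label{eq:p}
\pp(ct)=o(\rho),\qquad \lambda_R\int_r^t\pp(u)^{k-1}du\le K\epsilon,\qquad\theta_{k-1}\le K .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\frac1t\int_0^{u}\Big(\frac{\pp(s)}{\rho}\Big)^jds\le K\Big(\frac ut\Big)^{1/(k-1)}\qquad(0\le j\le k-2,\ u\le t).
\end{equation}
Taking $u=ct$, using Eq.~(\ref{eq:p}) on $[ct,t]$ and letting $c\to0$, we obtain
\begin{equation}\label{eq:theta}
\theta_j=o(1)\qquad(1\le j\le k-2).
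\end{equation}

\subsection{The probability of no reaction}

The next bound is uniform in the starting positions. This is what rules out inhomogeneous competitors to the instanton.

\begin{lemma}\label{lem:void}
Fix $\kappa>0$. Let $\nu V$ independent walkers, with $\nu\le\kappa\rho$, start from arbitrary sites $x_i$. The probability that no tuple is marked up to time $\epsilon t$ is at most
\[
\exp\Big(-\epsilon t\,\lambda_RV\frac{\nu^k}{k!}+K\epsilon^2\rho V\Big),
\]
where $K$ may depend on $\kappa$.
\end{lemma}

\begin{proof}
We use Suen's inequality in the form of Ref.~\cite[Theorem 2]{janson}. Let the indicators $I_T$ be indexed by the vertices of a graph, such that disjoint subfamilies with no edge between them are independent. Then
\begin{equation}\label{eq:suen}
\Pb\Big(\sum_TI_T=0\Big)\le\exp\big(-\mu+\Delta_2e^{2\Delta_1}\big).
\end{equation}
Here $\mu=\sum_T\Ex I_T$, $\Delta_1=\max_T\sum_{T'\sim T}\Ex I_{T'}$, and $\Delta_2$ is the sum of $\Ex I_TI_{T'}$ over adjacent pairs. For us, distinct tuples are adjacent when they overlap.

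We first thin the marks where the density is high. Put
\[
\nu_s(y)=\sum_ip_s(y-x_i),\qquad \chi_s(y)=\min\{1,\,k(\nu/\nu_s(y))^{k-1}\}.
\]
Then
\begin{equation}\label{eq:chi}
V\nu^k\le\sum_y\chi_s\nu_s^k\le kV\nu^k,\qquad \chi_s\nu_s^j\le k\nu^j\quad(1\le j\le k-1).
\end{equation}
The first inequality follows by summing
\[
\chi_s\nu_s^k=\min\{\nu_s^k,\,k\nu^{k-1}\nu_s\}\ge k\nu^{k-1}\nu_s-(k-1)\nu^k
\]
over $y$. The others are immediate from the definition.

Accept a mark at $(y,s)$ independently with probability $\chi_s(y)$. Let $I_T$ indicate that $T$ has an accepted mark at some $s\le\epsilon t$ and no mark in $(s,s+\epsilon t]$. There is at most one such mark, so
\[
\Ex I_T=\lambda\gamma(\epsilon t)\int_0^{\epsilon t}\sum_y\chi_s(y)\prod_{i\in T}p_s(y-x_i)\,ds .
\]
Removing the terms with a repeated index from $\nu_s^k$ gives
\[
k!\sum_T\prod_{i\in T}p_s(y-x_i)\ge\nu_s^k-\binom k2\pp(s)\nu_s^{k-1}.
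\]
We use this for $s\ge\epsilon^2t$, where $\pp(s)=o(\rho)$. Equations (\ref{eq:gamma}) and (\ref{eq:chi}), together with $\lambda_R\rho^{k-1}t=\tau$, yield
\[
\mu\ge\epsilon t\lambda_RV\nu^k/k!-K\epsilon^2\rho V,\qquad
\Delta_1\le k^2\lambda\gamma(\epsilon t)\,\epsilon t\,\nu^{k-1}\le K\epsilon .
\]

For $\Delta_2$, let $T$ and $T'$ share $j$ members, and let their marks be at times $s<s'$. The mark-free period of $T'$ contributes $\gamma(\epsilon t)$. The sum over the members of $T'\setminus T$, with the factor $\chi_{s'}$, contributes at most $k\nu^{k-j}$, wherever the shared members are.

If $s'>s+r$, we retain the condition that $T$ has no mark in $(s,s+r]$, which contributes $\gamma(r)$. The shared members are then together at $s'$ with conditional probability at most $\pp(s'-s-r)^{j-1}$. If $s'\le s+r$, we drop this condition and use $\pp(s'-s)^{j-1}$. Summing over $T$ and $s$ by Eq.~(\ref{eq:chi}),
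\[
\Delta_2\le K\epsilon\rho V\sum_{j=1}^{k-1}\bigg[\frac1t\int_0^{\epsilon t}\Big(\frac{\pp}{\rho}\Big)^{j-1}du+\frac{\lambda}{\lambda_R}\,\frac1t\int_0^{r}\Big(\frac{\pp}{\rho}\Big)^{j-1}du\bigg].
\]
The first term in the bracket equals $\epsilon$ for $j=1$, and is $o(1)$ otherwise by Eq.~(\ref{eq:theta}). The second is $o(1)$ by Eq.~(\ref{eq:holder}). Thus $\Delta_2\le K\epsilon^2\rho V$. If there are no marks up to time $\epsilon t$, then all $I_T$ vanish, and Eq.~(\ref{eq:suen}) gives the result. \qed
\end{proof}

\subsection{Upper bound on the weight of a history}

When working under $\Pb_H$ we let time run backward and call the edges particles. A vertex then gives birth to $k$ particles on one site, which form its \emph{sibling tuple}.

\begin{proposition}\label{prop:upper}
For $\ell\le1$ we have $Z(H)\le e^{K\epsilon M}Z_0(H)$, except for a set of histories that contributes at most $e^{-M\omega}$ to Eq.~(\ref{eq:forest}), where $\omega\to\infty$ as $\rho\to0$.
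\end{proposition}

\begin{proof}
Cut $[0,t]$ into periods of length $\epsilon t$. Call a vertex \emph{bad} if, within time $r$ after it, its period ends or one of its children reaches a vertex. Let $B$ be the number of bad vertices.

In each period we keep only two parts of $U$. One is the exposure among the edges that span the whole period. The other is the exposure of the sibling tuple of each good vertex during its first $r$ units of time. These involve disjoint sets of edges, so they are conditionally independent given the past at the start of the period.

Each good vertex gives a factor $\gamma(r)$, and Lemma~\ref{lem:void} applies to the spanning edges. If a period contains $C'$ vertices, the number of spanning edges differs from $N(s)$ by at most $(k+1)C'$. This changes the exponent in the lemma by $O(\epsilon C')$. Multiplying over the periods,
\[
Z(H)\le\gamma(r)^{C-B}e^{-W+K\epsilon M}.
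\]
Let $\beta=(\ln(1/\rho))^{-1/2}$. As $1/\gamma(r)\le K\ln(1/\rho)$, Eq.~(\ref{eq:gamma}) proves the claim whenever $B\le\beta M$.

For the other histories we use $Z\le1$. With $Z$ replaced by $1$, the sum (\ref{eq:forest}) is at most
\[
(\lambda t\rho^{k-1}M)^C/C!\le(K\ln(1/\rho))^M .
\]
After normalization, it describes ordered independent uniform times and uniformly chosen tuples. We estimate the probability of $B>\beta M$ under this law, in the original direction of time.

Cut $[0,t]$ into cells of length $r$. Call a cell crowded if it contains more than $M\sqrt{r/t}$ reaction times. There are at most $\sqrt{t/r}$ such cells. Let $Y$ be the union of the crowded cells, their successors, and the first $r$ units of each period. Then $|Y|/t\le x:=K_\epsilon\sqrt{r/t}$, and $Y$ has at most $2^{t/r+1}$ possible values. So more than $\beta M/2$ times fall in $Y$ with probability at most $2^{t/r+1}2^Mx^{\beta M/2}$.

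If $t_i\notin Y$, reaction $i$ is bad only if $T_i$ contains a particle that reacted during $[t_i-r,t_i)$. Given the times and the earlier tuples, this has probability at most $2kM\sqrt{r/t}/N\le x$. More than $\beta M/2$ such reactions occur with probability at most $2^Mx^{\beta M/2}$.

Finally, $t/r$ does not depend on $L$, and $\beta\ln(1/x)\gg\ln\ln(1/\rho)$. This gives the stated bound. \qed
\end{proof}

\subsection{Lower bound on the weight of a history}

\begin{proposition}\label{prop:lower}
Let $\ell\le1$ and fix $K_0$. Suppose that
\begin{itemize}
\item[(i)] each time interval of unit length contains at most $K_0M/t$ vertices of $H$;
\item[(ii)] each edge joining two vertices lasts at least $\epsilon t$.
\end{itemize}
Then $Z(H)\ge e^{-K\epsilon M}Z_0(H)$.
\end{proposition}

\begin{proof}
A direct use of Jensen's inequality would give the bare rate $\lambda$. To obtain $\lambda_R$, we treat sibling tuples and isolated encounters exactly, and apply Jensen's inequality to the rest.

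\emph{Step 1: correlations under $\Pb_H$.}
By (ii), a tree has at most $K_\epsilon$ vertices. Take $b$ particles of one tree that are alive at time $s$. Split them into $g$ groups according to their vertex of birth, and let $u$ be the time since the most recent vertex of the tree. The probability that they occupy prescribed sites is at most
\begin{equation}\label{eq:tree}
V^{-1}\,\pp(\epsilon t/2)^{g-1}\,\pp(u/2)^{b-g}.
\end{equation}
For $b=1$ this says that each position is uniform. In general, the relative positions within the groups give the last factor. Given the current edges, the positions of the $g$ vertices of birth are then prescribed. The earliest of these is uniform. Each later one is entered by an edge of length at least $\epsilon t$, whose increments do not affect the earlier ones. This proves Eq.~(\ref{eq:tree}). The argument only requires the second half of each edge used to be a free walk.

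By (i), the sum of $\pp(u/2)^j$ over trees is at most $KM\rho^j\theta_j$. Summing Eq.~(\ref{eq:tree}) over trees and choices of particles therefore gives at most
\begin{equation}\label{eq:treesum}
K_\epsilon\,\rho^b\,\big[\pp(\epsilon t/2)/\rho\big]^{g-1}\theta_{b-g}.
\end{equation}
For $b\le k+1$ we have $b-g\le k-1$, so this is at most $K_\epsilon\rho^b$. For $2\le b\le k+1$ it is $o(\rho^b)$, by Eqs.~(\ref{eq:p}) and (\ref{eq:theta}), except for sibling tuples ($b=k$, $g=1$).

At most $KM\delta/t$ trees have a vertex within time $2\delta$ of $s$. If the sum is restricted to these and $b-g\le k-2$, H\"older's inequality bounds it by $K_\epsilon\rho^b(\delta/t)^{1/(k-1)}$.

Different trees are independent, so the following hold uniformly in $s$.
\begin{itemize}
\item[(a)] The mean number of tuples that are together is at most $K_\epsilon V\rho^k$. Non-sibling tuples contribute at most $V^{1-k}\binom{N(s)}k+o(V\rho^k)$.
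\item[(b)] Non-sibling tuples that meet a tree with a vertex within time $2\delta$ of $s$ contribute at most $K_\epsilon V\rho^k(\delta/t)^{1/(k-1)}$.
\item[(c)] The mean number of pairs consisting of a tuple that is together and another particle within distance $2R$ of it is at most $K_\epsilon V\rho^{k+1}R^d$.
\end{itemize}

\emph{Step 2: sibling tuples.}
Cut $[0,t]$ into \emph{windows} of length $\delta$. The children of a vertex $v$ are \emph{young} from their birth to the end of the next window, or to the end of the time interval if there is no next window. This lasts a time $u_v\le2\delta$, during which they reach no vertex, by (ii). A particle is \emph{old} in a window if it spans the window and is not young. A tuple is old if all its members are.

Let $U_v$ be the exposure of the sibling tuple of $v$ while it is young, and let $U'=U-\sum_vU_v$. The $U_v$ depend on disjoint sets of increments. Hence $dQ=\prod_v[e^{-U_v}/\gamma(u_v)]\,d\Pb_H$ is a probability measure, and
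\begin{equation}\label{eq:Q}
Z(H)\ge\gamma(2\delta)^C\,\Ex_Q\,e^{-U'} .
\end{equation}
Under $Q$ the trees remain independent, the roots remain uniform, and old particles move freely.

Call a quantity \emph{negligible} if it is at most $\rho^cM$ for some $c=c(\epsilon)>0$. On any $k+1$ trees, the density of $Q$ is at most $(\ln(1/\rho))^{K_\epsilon}$. Also $\lambda tV\rho^k\le KM\ln(1/\rho)$. So any bound from Step 1 that improves on $V\rho^k$ by a power of $\rho$ gives a negligible mean exposure under $Q$.

For the main term we cannot afford the logarithms. The positions of old particles involve only their ancestral vertices, and these have $u_v\ge\delta$. For each such vertex, replace $U_v$ by its part in the first $\delta/2$ units of time and normalize again. By Eq.~(\ref{eq:gamma}), this costs a factor of at most $2$ per tree. The second half of each relevant edge is now free. Thus Eq.~(\ref{eq:tree}) holds under $Q$ for old particles, with an extra factor $2$.

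Tuples from $k$ different trees are still together with probability exactly $V^{1-k}$. The second statement of (a) therefore holds under $Q$ for old tuples. An old sibling tuple of age $u\ge\delta$ is together with probability at most $2\pp(u/2)^{k-1}$.

From now on $T$ denotes a tuple in a specified window, and $U_T$ is its contribution to $U'$. Equations (\ref{eq:gamma}) and (\ref{eq:p}) give
\begin{align}
\gamma(r)\sum_{T\text{ old}}\Ex_QU_T&\le(1+K\epsilon)W+o(M)+KM\lambda_R\int_\delta^t\pp(u)^{k-1}du\nonumber\\
&\le W+K\epsilon M .\label{eq:mainterm}
\end{align}

\emph{Step 3: one encounter.}
Let $\G$ be the $\sigma$-field generated by the roots, by all pieces of walks that are not old, and by the step counts of each old particle in each window and each of the $2d$ directions. It determines all positions at the start of each window. Given $\G$, the old pieces are independent, and their jump times are independent and uniform. Put
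\[
a_T=\Ex_Q[U_T\,|\,\G],\qquad h_T=1-\Ex_Q[e^{-U_T}\,|\,\G].
\]

Consider an old tuple $T$ and identify its window with $[0,\delta]$. Let $J=[\delta_3,\delta-\delta_3]$, and split $a_T=a_T^J+a_T^{J^c}$ according to time. Let $\mathbf 1_s$ indicate that $T$ is together at $s$. Let $-\ln\xi_s$ be $\lambda$ times the time in $(s,s+r]$ during which the $k$ displacements since time $s$ coincide. Decomposing at the last mark gives
\[
1-e^{-U_T}\le\int_{J^c}\lambda\mathbf 1_s\,ds+\int_J\lambda\mathbf 1_s\xi_s\,ds .
\]

Given $\G$ and the walks up to time $s$, the mean of $\xi_s$ is a function $\bar\xi_s$ of the step counts of $T$ in $(s,\delta]$. It is independent of $\mathbf 1_s$. The interval $(s,\delta]$ contains $q=\lfloor\delta_3/r\rfloor$ consecutive blocks of length $r$. These carry independent copies of $\xi_s\in[0,1]$, each with mean $\gamma(r)$. By exchangeability, $\bar\xi_s$ is also the conditional mean of their average. Hence $\Ex_Q|\bar\xi_s-\gamma(r)|\le q^{-1/2}$, and
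\begin{equation}\label{eq:h}
h_T\le\gamma(r)a_T^J+e_T,\qquad
e_T:=a_T^{J^c}+\Ex_Q\Big[\int_J\lambda\mathbf 1_s\,|\bar\xi_s-\gamma(r)|\,ds\,\Big|\,\G\Big].
\end{equation}
By (a) and Eq.~(\ref{eq:small}), $\sum_{T\text{ old}}\Ex_Qe_T$ is negligible.

Call $T$ \emph{regular} if all step counts of its members lie in $[D\delta/2,2D\delta]$. Given $\G$, each coordinate of a displacement at time $s$ is a difference of independent binomial variables with success probability $s/\delta$. For regular $T$, its largest atom is at most $K\min(s,\delta-s)^{-1/2}$. Therefore
\begin{equation}\label{eq:astar}
a_T^J\le a_*:=K\lambda\int_{\delta_3}^\delta\pp(u)^{k-1}du,\qquad\gamma(r)a_*\le K\epsilon,\qquad a_*\le K\ln(1/\rho).
\end{equation}

\emph{Step 4: the trial measure.}
Call an old tuple \emph{close} if its diameter at the start of the window is at most $R$. \emph{Select} it if it is close and regular, has $e_T\le\epsilon$, and overlaps no other close tuple of that window. Selection is determined by $\G$. By Eqs.~(\ref{eq:h}) and (\ref{eq:astar}), a selected tuple has $h_T\le K\epsilon\le1/2$.

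Given $\G$, reweight the law by $e^{-U_T}/(1-h_T)$ for every selected $T$. These factors involve disjoint pieces of walks, and each is at most $2$. Any tuple overlaps at most $k$ selected ones. Jensen's inequality, applied under this trial measure and to the average over $\G$, gives
\begin{equation}\label{eq:jensen}
-\ln\Ex_Qe^{-U'}\le\Ex_Q\Big[-\sum_{T\text{ selected}}\ln(1-h_T)+2^k\sum_{T\text{ not selected}}a_T\Big].
\end{equation}
We have $-\ln(1-h_T)\le(1+K\epsilon)h_T$ for selected $T$. By Eqs.~(\ref{eq:mainterm}) and (\ref{eq:h}), the first sum contributes at most $W+K\epsilon M$.

\emph{Step 5: the remaining tuples.}
We show that the second sum is negligible. In its mean, $a_T$ may be replaced by $U_T$. There are four cases.

First, suppose $T$ is not old. Non-sibling tuples are covered by (b). A sibling tuple that is neither young nor old occurs only in the window in which its first member reaches a vertex. Its age then exceeds $\epsilon t/2$. Under $\Pb_H$ such tuples contribute at most $M\lambda\delta\,\pp(\epsilon t/2)^{k-1}$, which is negligible by Eqs.~(\ref{eq:small}) and (\ref{eq:p}).

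Second, suppose $T$ is old and regular with $e_T>\epsilon$. Then $a_T\le a_*+e_T\le(1+a_*/\epsilon)e_T$, and the mean of the sum is negligible.

Third, call an old particle \emph{wild} in a window if one of its step counts is outside $[D\delta/2,2D\delta]$, or if it moves farther than $R/2$. By Chernoff's bound, this has probability smaller than any power of $\rho$. Suppose $T$ is old, and that a wild particle starts the window within distance $R$ of a member of $T$, or is itself a member.

Wildness depends only on increments. If $T$ and the wild particle belong to $j$ trees then, given all increments, the probability that they start in this way and that $T$ is together at time $s$ is at most $KR^dV^{1-j}$. There are at most $K_\epsilon M^j$ choices of the particles. The mean exposure is thus at most $K_\epsilon\lambda tR^dM$ times the probability of wildness, which is negligible.

Fourth, take any other old tuple that is not selected and is together at time $s$. It is regular and close, with $e_T\le\epsilon$, so it must overlap another close tuple. Hence an additional old particle starts within distance $R$ of a member of $T$. None of these particles is wild, so it is within distance $2R$ of $T$ at time $s$. This is covered by (c).

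We conclude that $\Ex_Qe^{-U'}\ge e^{-W-K\epsilon M}$. Equations (\ref{eq:gamma}) and (\ref{eq:Q}) complete the proof. \qed
\end{proof}

\section{Comparison with the well-mixed model}\label{sec:compare}

To finish the proof of Theorem~\ref{thm:main}, we need the result of Ref.~\cite{rsz} in a rigorous form. It follows from a standard exponential tilt of the waiting times (compare Refs.~\cite{dps,sf}).

In the time variable $\sigma=\tau s/t$, the $i$-th waiting time of the well-mixed model has rate
\[
\mathcal R_i=(\rho V)^{1-k}\binom{N_i}k=\frac{M}{k!}\Big(\frac{N_i}{M}\Big)^k+O(1).
\]
Choose $E_M<\mathcal R_{C+1}/M$ such that $\sum_{i=1}^{C+1}(\mathcal R_i-ME_M)^{-1}=\tau$. This is a Riemann sum for Eq.~(\ref{eq:E}), so $E_M\to E$. Compare the model with the tilted chain whose rates are $\mathcal R_i-ME_M$. On every path that ends with $N$ particles, the likelihood ratio takes the same value,
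\[
e^{-ME_M\tau}\prod_{i=1}^C\frac{\mathcal R_i}{\mathcal R_i-ME_M}.
\]
Its logarithm, divided by $M$, tends to $-f(\phi,\tau)$.

The tilted waiting times are independent and exponential, with rates of order $M$. The tilted chain ends at $N$ with probability $\psi(\tau)/(\mathcal R_{C+1}-ME_M)$, where $\psi$ is the density of the sum of the first $C+1$ waiting times. This sum has mean $\tau$, so by the local limit theorem the probability is of order $M^{-1/2}$. Hence
\begin{equation}\label{eq:wm}
M^{-1}\ln P_0(M,N,t)\to-f(\phi,\tau).
\end{equation}
Chernoff's bound for the partial sums shows that the tilted chain follows Eq.~(\ref{eq:inst}) to any fixed accuracy, except with exponentially small probability. So Eq.~(\ref{eq:path}) holds for the well-mixed model, with a constant $c_0(\eta)>0$ independent of $\rho$ and $\epsilon$.

The instanton has bounded slope, and $t$ is fixed as $L\to\infty$. Condition (i) of Proposition~\ref{prop:lower}, with $K_0=2\tau(1/k!-E)$, therefore holds in the conditioned well-mixed model with probability tending to one. Given such times, condition (ii) excludes at most $2K_0\epsilon M$ of the $N_i\ge N$ particles from each tuple $T_i$. A fraction at least $e^{-K\epsilon M}$ of the choices of tuples remains, and $Z_0$ does not depend on this choice. The two propositions now give
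\begin{equation}\label{eq:sandwich}
e^{-K\epsilon M}P_0(M,N,t)\le P(M,N,t)\le e^{K\epsilon M}P_0(M,N,t)+e^{-M\omega}.
\end{equation}
Letting $L\to\infty$, then $\rho\to0$, and finally $\epsilon\to0$ proves Eq.~(\ref{eq:main}).

Next apply Proposition~\ref{prop:upper} only to the histories that deviate from the instanton by more than $\eta$. Their probability is at most $e^{(K\epsilon-c_0)M}P_0+e^{-M\omega}$. Dividing by the lower bound in Eq.~(\ref{eq:sandwich}) and choosing $\epsilon$ small proves Eq.~(\ref{eq:path}). This completes the proof of Theorem~\ref{thm:main}.

As a check on $\lambda_R$, put $E=0$ in Eq.~(\ref{eq:inst}) and take $\tau$ large. By Eq.~(\ref{eq:crit}), the typical density $\rho\,n(\tau)$ becomes $\ln t/(4\pi mDt)$ for $k=d=2$, and $[\sqrt3\ln t/(4\pi mDt)]^{1/2}$ for $k=3$, $d=1$. These agree with the known critical decay laws~\cite{lee,bg}.

\section{Asymptotic analysis}\label{sec:asymp}

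Equation~(\ref{eq:E}) gives $E\to\phi^k/k!$ as $\tau\to\infty$, and $E\sim-(1-\phi)/(m\tau)$ as $\tau\to0$. As found in Ref.~\cite{rsz}, it follows that
\begin{equation}\label{eq:limits}
\lim_{\tau\to\infty}\frac{f(\phi,\tau)}{\tau}=\frac{\phi^k}{k!},\qquad
\lim_{\tau\to0}\frac{f(\phi,\tau)}{\ln(1/\tau)}=\frac{1-\phi}{k-\ell}.
\end{equation}
By Theorem~\ref{thm:main}, both laws hold in the spatial model when $\ell\le1$. We now show that the second fails for all other $\ell$. Define
\[
F(\phi,\tau)=\limsup_{\rho\to0}\ \limsup_{L\to\infty}\ -\frac1M\ln\Pb\big(N(t)\le\phi M\big).
\]
For $E<0$ we have $\partial_\phi f=-m^{-1}\ln(1-k!E/\phi^k)<0$. A large deviation principle with rate function $f$ would therefore force $F=f$ for small $\tau$.

\begin{theorem}\label{thm:fail}
Let $2\le\ell<k$, $d\ge1$ and $\phi\in(0,1)$. Then
\begin{equation}
\limsup_{\tau\to0}\frac{F(\phi,\tau)}{\ln(1/\tau)}\le\frac{1-\phi}{k-1}<\frac{1-\phi}{k-\ell}.
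\end{equation}
In particular, $F(\phi,\tau)<f(\phi,\tau)$ for all sufficiently small $\tau$.
\end{theorem}

\begin{proof}
Here $k\ge3$, so $d\ge d_c$. Fix $\eta\in(0,\phi/2)$, and take $\tau$ so small that
\[
v:=\Big(\frac{\tau\eta^k}{2\,k!}\Big)^{1/(k-1)}<1 .
\]
Put $L'=\lfloor v^{1/d}L\rfloor$ and $\alpha=1-\phi+2\eta$. Require the first $\lceil\alpha M\rceil$ particles to start in a given cube of side $L'/2$. As $L\to\infty$, this costs $\alpha\ln(2^d/v)$ per initial particle in the exponent.

With probability tending to one, none of these walks leaves the concentric cube of side $L'$ by time $t$. They and their marks can therefore be coupled to walks and marks on a torus of side $L'$.

Take any $\lceil\eta M\rceil$ of them. Apply Lemma~\ref{lem:void} on the smaller torus, with $\kappa=2\eta/v$, in each of $1/\epsilon$ successive periods. The probability that there is no mark among them up to time $t$ is at most
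\[
\exp\big[-M(\tau\eta^kv^{1-k}/k!-K\epsilon)\big]=e^{-(2-K\epsilon)M}\le e^{-M},
\]
once $\epsilon$ is small. There are at most $2^M$ such sets, so with probability tending to one each of them contains a marked tuple.

No tuple of survivors can have been marked, since a mark would have removed one of its members. Thus fewer than $\lceil\eta M\rceil$ of the confined particles survive, and $N(t)\le\phi M$. We obtain
\[
F(\phi,\tau)\le(1-\phi+2\eta)\Big[\frac1{k-1}\ln\frac{2\,k!}{\tau\eta^k}+d\ln2\Big].
\]
Divide by $\ln(1/\tau)$, and let $\tau\to0$ and then $\eta\to0$. \qed
\end{proof}

The threshold has a simple explanation. Forcing a reaction at uniform density costs a factor of order $\tau$ and removes $k-\ell$ particles. Compressing particles until they react by themselves costs a factor of order $\tau$ for every $k-1$ particles. Compression is cheaper exactly when $\ell\ge2$. This is also when histories can contain loops, so that the forest representation (\ref{eq:forest}) is lost.

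\section{Summary and discussion}\label{sec:summary}

We have obtained the LDF and the optimal evolution of the particle number for dilute diffusing particles reacting as $kA\to A$ or $kA\to\emptyset$, at and above the upper critical dimension. Space enters only through the renormalized rate in Eq.~(\ref{eq:tau}), for both fast and slow events. When a reaction leaves two or more particles, the well-mixed formula underestimates the probability of sufficiently fast decay by a factor exponential in $M$.

For $\ell\ge2$ we have only a bound, and the true LDF remains open. We expect the coefficient in Theorem~\ref{thm:fail} to be sharp, and Eq.~(\ref{eq:f}) to remain valid for slow events, but we have proved neither statement. Our arguments also rely on a finite rate $\lambda$ and on independent uniform initial positions. Instantaneous reactions and regularly spaced initial states are natural next cases. In the latter, a clump would have to be assembled by diffusion, so its cost should depend on the dimension.

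\end{document}
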